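\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbb P}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Leray equations with critical dissipation]{A short proof of regularity
and optimal decay for the Leray equations with critical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35B40, 35B65, 76D05}

\begin{abstract}
We give a short proof of the theorems of Miao and Zheng on the regularity and
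decay of weak solutions of the generalized Leray equations in $\RR^3$ with
dissipation $(-\Delta)^\alpha$, $5/6\le\alpha\le1$, and of forward self-similar
solutions with Lipschitz data. One inequality for dyadic blocks gives all the
estimates of derivatives, a Neumann series replaces the weighted energy
estimates, and the classical formula for the Laplacian of the pressure removes
the logarithmic loss. We also find the sharp range of integrability of the
self-similar pressure, which is smaller than the range originally stated.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the generalized Leray system in $\RR^3$,
\begin{equation}\label{leray}
LU+U\cdot\nabla U+\nabla P=\Div F,\qquad \Div U=0,
\end{equation}
where $0<\alpha\le1$, $\Lambda=(-\Delta)^{1/2}$ and
\[
L=\Lambda^{2\alpha}-\frac{2\alpha-1}{2\alpha}-\frac1{2\alpha}\,x\cdot\nabla .
\]
It comes from the fractional Navier--Stokes equations
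\begin{equation}\label{NS}
\partial_tu+\Lambda^{2\alpha}u+u\cdot\nabla u+\nabla\pi=0,\qquad \Div u=0,
\qquad u|_{t=0}=u_0 .
\end{equation}
A forward self-similar solution of \eqref{NS} has the form
$u=t^{-\frac{2\alpha-1}{2\alpha}}U(t^{-\frac1{2\alpha}}x)$, and its profile
solves \eqref{leray} with $F=0$. We consider data
\begin{equation}\label{data}
u_0(x)=|x|^{1-2\alpha}\sigma(x/|x|),\qquad
\sigma\in W^{1,\infty}(\mathbb S^2),\qquad \Div u_0=0 .
\end{equation}
The field $U_0=e^{-\Lambda^{2\alpha}}u_0$ satisfies $LU_0=0$. Hence $V=U-U_0$
solves
\begin{equation}\label{hybrid}
\begin{gathered}
LV+\Div G+\nabla P=f,\qquad \Div V=0,\\
G=V\otimes V+U_0\otimes V+V\otimes U_0,\qquad f=\Div F,
\end{gathered}
\end{equation}
with $F=-U_0\otimes U_0$. For $U_0=0$ and general $F$, the system
\eqref{hybrid} is \eqref{leray}. A \emph{weak solution} is a divergence-free
$V\in H^\alpha$ that satisfies \eqref{hybrid} against all divergence-free
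fields in $\mathscr D(\RR^3)$. It determines $P$ up to a constant, and
statements about $P$ refer to a suitable choice of that constant.

For $\alpha=1$, Brandolese \cite{Br} found the asymptotics of small profiles,
and large profiles were constructed by Jia and \v Sver\'ak \cite{JS} and by
Korobkov and Tsai \cite{KT}. Lai, Miao and Zheng constructed weak solutions for
the data \eqref{data} and $5/8<\alpha\le1$, with
$\|V\|_{H^\alpha}\le C(\|\sigma\|_{W^{1,\infty}})$ \cite[Theorem 3.6]{LMZ19}.
They studied regularity and decay for $\alpha>5/6$ in \cite{LMZ19,LMZ21}. The
value $5/6$ is critical, since it is the least $\alpha$ for which $H^\alpha$
embeds in the scale-invariant space $L^{3/(2\alpha-1)}$.

Miao and Zheng \cite{MZ} reached the critical value and obtained the decay
$|V|\le C\jx^{1-4\alpha}$ without assuming that $\nabla\sigma$ is H\"older
continuous. Their proof uses a paraproduct version of Gerhardt's compactness
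lemma \cite{Ge}, two approximation schemes, weighted energy estimates with
fractional commutators, and a paraproduct estimate for a weighted H\"older norm
of $U_0\cdot\nabla U_0$. The critical case is also treated by Lai \cite{Lai}.
Among related results, Bradshaw and Phelps \cite{BP} consider discretely
self-similar solutions for $\alpha=1$. Hou and Song \cite{HS} treat the
subcritical problem in the plane by mollification and weighted energy
estimates. Lai, Miao and Zheng \cite{LMZ26} treat $\alpha=1$ in $\RR^4$ by
Calder\'on--Zygmund estimates for $L^{-1}$, a compactness lemma and weighted
convolution bounds. In these last three papers the decay estimate loses a
logarithm for Lipschitz $\sigma$, and the loss is removed for
$\sigma\in C^{1,\gamma}$.

Our aim is a short proof of the results of \cite{MZ}. Like the earlier ones, it
starts from Duhamel's formula. It then has three steps, each applied directly
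to the given weak solution.

\emph{Regularity.} The product of two low-frequency functions has no high
frequencies. This gives, in every space $X=L^p(\RR^3)$, $p\ge2$, with a
polynomial weight,
\[
\|\Delta_jV\|_X\le\varepsilon_j\sum_{k\ge j-5}\|\Delta_kV\|_X
+\text{(known terms)},\qquad \varepsilon_j\to0 .
\]
One absorption yields the critical estimate and all higher estimates, weighted
or not. Proving critical regularity through an inequality for dyadic norms is
an idea found in Labutin \cite{La}. The smallness comes from splitting $V$ into
a small part and a bounded part, as in Brezis and Kato \cite{BK}.

\emph{Weights.} Since $V$ and $U_0$ are small outside a large ball, $V$ is the
sum of a Neumann series that converges both in $L^2$ and in the weighted space.
This is the device known as regularity lifting \cite{CL}. Smallness at infinity
is also used in \cite[Section 4.1]{MZ}.

\emph{The logarithm.} For the self-similar force,
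\begin{equation}\label{divdiv}
\Div\Div(U_0\otimes U_0)=\partial_iU_{0,j}\,\partial_jU_{0,i}
\end{equation}
contains first derivatives only. The Leray projector therefore acts on this
force through an operator of order $-1$, and no H\"older estimate is needed.
This is the familiar way of bounding the pressure gradient of a Lipschitz Euler
flow; see \cite[Chapter 7]{BCD}.

We now state the results. The space $H^s_\beta$ has the norm
$\|\jx^\beta h\|_2+\|\jx^\beta\Lambda^sh\|_2$; it is denoted by
$H^s_{\jx^{2\beta}}$ in \cite{MZ}.

\begin{theorem}\label{thmA}
Let $f=\Div F$.

{\rm(i)} If $0<\alpha\le1$ and $f\in H^{-\alpha}$, then \eqref{leray} has a
weak solution $U\in H^\alpha$. If $F\in L^{3/(3-2\alpha)}$, then also
$P\in L^{3/(3-2\alpha)}$.

{\rm(ii)} Let $5/6\le\alpha\le1$ and $f\in L^2$. Every weak solution satisfies
$U\in H^{2\alpha}$ and $\nabla P\in L^2$, and $P\in H^1$ if $F\in L^2$.
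Moreover, the following hold for $s\ge0$.
\begin{enumerate}
\item If $f\in B^s_{p,p}$ with $2\le p<\infty$, then
$(U,\nabla P)\in B^{s+2\alpha}_{p,p}\times B^s_{p,p}$. If in addition
$F\in L^p$ or $p\ge6$, then $P\in B^{s+1}_{p,p}$.
\item If $f\in H^s_\beta$ with $0\le\beta<3/2$, then
$(U,\nabla P)\in H^{s+2\alpha}_\beta\times H^s_\beta$. If in addition
$\jx^\beta F\in L^2$, then $P\in H^{s+1}_\beta$.
\item If
\begin{equation}\label{Fdecay}
|F(x)|\le C|x|^{2-4\alpha},\qquad |\nabla F(x)|\le C|x|^{1-4\alpha},
\end{equation}
then $|U(x)|\le C\jx^{1-4\alpha}\log(2+|x|)$. The logarithm can be omitted if,
in addition, one of the following holds:
\begin{gather}
|x|^{4\alpha-1+\gamma}f\in\dot C^\gamma\quad\text{for some }\gamma\in(0,1),
\label{holder}\\
|\Div f(x)|\le C|x|^{-4\alpha}.\label{divf}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{remark}\label{remA}
This is \cite[Theorem 1.4]{MZ}, with a stronger conclusion in (2) and the new
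alternative \eqref{divf}. (Numbers refer to the arXiv version of September
2022.) The statement printed there needs two corrections.

First, it assumes $F\in\dot H^{-1}$, and $F\in\dot B^{s-1}_{p,p}$ in (1). This
cannot suffice: by the equation, the conclusion
$(U,P)\in H^{2\alpha}\times H^1$ forces $f\in L^2_{\rm loc}$, and the
conclusion of (1) forces $f\in B^s_{p,p}$ locally. We use the hypothesis under
which the result is proved in \cite[Theorems 3.1 and 3.2]{MZ}, namely
$f\in L^2\cap\dot B^s_{p,p}$, which implies $f\in B^s_{p,p}$. We also read the
exponent $3/(3\alpha-2)$ as $3/(3-2\alpha)$, as elsewhere in \cite{MZ}.

Second, for $p<6$ no such hypothesis on $f$ can put $P$ itself in $L^p$.
Indeed, $F=\jx^{-3/p}I$ gives the solution $U=0$, $P=\jx^{-3/p}$, and $f$
belongs to every $H^s$. This explains the additional assumptions on $F$. Those
in (2) follow from the hypothesis $F\in H^{s+1}_\beta$ of \cite{MZ}.
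\end{remark}

\begin{theorem}\label{thmB}
Let $5/6\le\alpha\le1$, let $u_0$ satisfy \eqref{data}, and let
$F=-U_0\otimes U_0$. Every weak solution of \eqref{hybrid} is smooth, and
\begin{equation}\label{optimal}
|\nabla^kV(x)|\le C_k\jx^{1-4\alpha}\qquad(k\ge0),
\end{equation}
where $C_k$ depends only on $k$, $\alpha$ and a bound for
$\|\sigma\|_{W^{1,\infty}}+\|V\|_{H^\alpha}$. For all $s\ge0$,
$2\le p<\infty$ and $0\le\beta<4\alpha-\frac52$,
\[
V,\ \nabla P\in B^s_{p,p}\cap H^s_\beta .
\]
Furthermore,
\begin{equation}\label{Prange}
P\in B^s_{p,p}\ \text{ if }\ p>\frac3{4\alpha-2},\qquad
P\in H^s_\beta\ \text{ if }\ \beta<4\alpha-\frac72 .
\end{equation}
In general, neither the exponent in \eqref{optimal} nor the restrictions in
\eqref{Prange} can be improved.
\end{theorem}

\begin{remark}
Since $4\alpha-\frac52\ge\alpha$, this contains all the assertions about $V$ in
\cite[Theorem 1.8]{MZ}. That theorem also places $P$ in $B^s_{p,p}$ for all
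$p>2$ and in $H^s_\beta$, where $0<\beta<\alpha$. These assertions are true for
$\nabla P$. For $P$ they are false outside the range \eqref{Prange}, as we show
in Section \ref{sec:sharp}.
\end{remark}

Rescaling \eqref{optimal} and the bound \eqref{U0} below gives the consequence
for \eqref{NS}.

\begin{corollary}
In the setting of Theorem \ref{thmB}, the self-similar solution $u$ with
profile $U_0+V$ is smooth for $t>0$, and
\[
|u|\le\frac C{(|x|+t^{\frac1{2\alpha}})^{2\alpha-1}},\qquad
\big|\nabla^k(u-e^{-t\Lambda^{2\alpha}}u_0)\big|
\le\frac{C_k\,t^{1-\frac k{2\alpha}}}{(|x|+t^{\frac1{2\alpha}})^{4\alpha-1}} .
\]
\end{corollary}

\noindent\textbf{Notation.} We write $\jx=(1+|x|^2)^{1/2}$ and sum over repeated
indices. The Leray projector is $\PP$, the Riesz transforms are $\mathcal R_i$,
and the Hardy--Littlewood maximal operator is $M$. The norms of $L^p_a$ and
$\dot L^p_a$ are $\|\jx^ah\|_p$ and $\||x|^ah\|_p$. For $t>0$ we put
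\[
h^t(x)=t^{-\frac m{2\alpha}}h(t^{-\frac1{2\alpha}}x),
\]
with $m=2\alpha-1$ for velocities, $m=4\alpha-2$ for tensors and pressures, and
$m=4\alpha-1$ for forces. Thus $(\Div F)^t=\Div F^t$. Unless stated otherwise,
constants may depend on the data and on the solution.

Section \ref{sec:pre} contains the linear estimates and the proof of Theorem
\ref{thmA}(i). Section \ref{sec:reg} deals with regularity and Section
\ref{sec:decay} with decay. We prove Theorem \ref{thmA}(ii) for the more general
system \eqref{hybrid}, with $V$ in place of $U$, and deduce Theorem \ref{thmB}
from it.

\section{Preliminaries and the linearized problem}\label{sec:pre}

\subsection{Littlewood--Paley theory}
Fix a smooth radial function $\chi$ equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge2$. Put $S_j=\chi(2^{-j}D)$ and
\[
\Delta_0=S_0,\qquad \Delta_j=S_j-S_{j-1}\quad(j\ge1),\qquad
\tD_j=S_{j+1}-S_{j-3}\quad(j\ge3).
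\]
The symbol of $\tD_j$ equals $1$ for $2^{j-2}\le|\xi|\le2^{j+1}$ and vanishes
for $|\xi|\le2^{j-3}$.

Let $a\ge0$. Since $\jx^a\le C\langle x-y\rangle^a\langle y\rangle^a$, Young's
inequality holds with the weight $\jx^a$ in all three norms. Consequently the
$S_j$ are bounded on $L^p_a$, and Bernstein's inequalities hold in these
spaces, uniformly in $j\ge0$. Together with H\"older's inequality this gives
\begin{equation}\label{bern}
\|\tD_j(bh)\|_{L^p_a}\le C2^{3j/q}\|b\|_q\|h\|_{L^p_a}
\qquad(2\le p,q\le\infty).
\end{equation}
For $X=L^p_a$, let $B^s_r(X)$ be the space of $h$ such that
$(2^{js}\|\Delta_jh\|_X)_{j\ge0}\in\ell^r$. Thus $B^s_{p,p}=B^s_p(L^p)$.

We quote the following facts about power weights. For $0\le\beta<3/2$, the
weights $|x|^{2\beta}$ and $\jx^{2\beta}$ belong to $A_2$, so $M$ and
$\mathcal R_i$ are bounded on $\dot L^2_\beta$ and $L^2_\beta$. For $0\le a<3$
one has $M(|x|^{-a})\le C|x|^{-a}$, so $M$ is bounded on $\dot L^\infty_a$. See
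\cite[Chapter V]{St}. Finally, the weighted Littlewood--Paley theorem \cite{Bui}
gives $H^s_\beta=B^s_2(L^2_\beta)$ for $s\ge0$ and $0\le\beta<3/2$.

\subsection{Kernel estimates}
The kernel of $e^{-\tau\Lambda^{2\alpha}}$ is a Gaussian or an average of
Gaussians. It is therefore positive, radially decreasing and of integral one,
and $|e^{-\tau\Lambda^{2\alpha}}h|\le Mh$. The next lemma is standard; compare
\cite[Lemma 2.4]{BCD}.

\begin{lemma}\label{kernel}
Let $m(\xi)$ be smooth for $\xi\ne0$ and homogeneous of degree $k\ge0$, and let
$\varphi(\xi)=\chi(\xi)-\chi(2\xi)$. For $\tau>0$, $j\in\mathbb Z$ and every
$N$, the kernels of $m(D)\varphi(2^{-j}D)e^{-\tau\Lambda^{2\alpha}}$ and
$m(D)e^{-\tau\Lambda^{2\alpha}}$ are bounded respectively by
\[
C_N2^{(3+k)j}e^{-c\tau2^{2\alpha j}}\langle2^jx\rangle^{-N}
\qquad\text{and}\qquad C(\tau^{\frac1{2\alpha}}+|x|)^{-3-k}.
\]
\end{lemma}

\begin{proof}
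For the first bound, rescale to $j=0$. The symbol is then supported in a fixed
annulus and each of its derivatives is $O(e^{-c\tau})$, so it suffices to
integrate by parts. The second bound follows by summing over $j$, with
$N>3+k$.
\end{proof}

Let $\alpha\ge5/6$. The kernel $K_\tau$ of $e^{-\tau\Lambda^{2\alpha}}\PP\Div$
then satisfies
\begin{equation}\label{K}
|K_\tau(x)|\le C(\tau^{\frac1{2\alpha}}+|x|)^{-4},\qquad
|K_\tau*h|\le C\tau^{-\frac1{2\alpha}}Mh .
\end{equation}
The lemma also shows that the heat kernel at time one and each of its
derivatives have a bounded, integrable, radially decreasing majorant.
Convolving them with $u_0=O(|x|^{1-2\alpha})$ and
$\nabla u_0=O(|x|^{-2\alpha})$, we get
\begin{equation}\label{U0}
|U_0|\le C\jx^{1-2\alpha},\qquad |\nabla^kU_0|\le C_k\jx^{-2\alpha}\quad(k\ge1).
\end{equation}

\subsection{The linearized Leray problem}
In the next two lemmas $0<\alpha\le1$ and $f\in H^{-\alpha}$, and we take
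$U_0=0$ if $\alpha<5/6$. The first is the usual Galerkin construction; compare
\cite{BT,LMZ26}.

\begin{lemma}\label{exist}
If $\|\nabla U_0\|_\infty\le1/8$, then \eqref{hybrid} has a weak solution.
\end{lemma}

\begin{proof}
Choose increasing finite-dimensional spaces $E_n$ of divergence-free test
fields, such that every divergence-free test field is a limit in $\mathscr D$
of elements of $\bigcup E_n$. For $V\in E_n$, integration by parts gives
\begin{equation}\label{energy}
\langle LV+\Div G,V\rangle=\|\Lambda^\alpha V\|_2^2
+\frac{5-4\alpha}{4\alpha}\|V\|_2^2+\int(V\cdot\nabla U_0)\cdot V\dd x .
\end{equation}
The right side is at least $c\|V\|_{H^\alpha}^2$. By Brouwer's theorem there is
$V_n\in E_n$ that satisfies the equation against $E_n$, with
$\|V_n\|_{H^\alpha}\le C\|f\|_{H^{-\alpha}}$. A subsequence converges weakly in
$H^\alpha$ and strongly in $L^2_{\rm loc}$, and the limit is a weak solution.
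\end{proof}

\begin{lemma}\label{project}
Let $V$ be a weak solution and $g=f-\Div G$. Then
\[
LV=\PP g,\qquad \nabla P=(I-\PP)g .
\]
In particular, $P=\mathcal R_i\mathcal R_j(G-F)_{ij}$ if $F,G\in L^p$ for some
$p\in(1,\infty)$.
\end{lemma}

\begin{proof}
Since $G\in L^1+L^2$, we have $g\in H^{-3}$. The tempered distribution
$Q=LV-\PP g$ is divergence-free. It is also curl-free, since it annihilates
divergence-free test fields. So it is harmonic, and hence a polynomial. But
$Q\in H^{-3}+x\cdot\nabla L^2$, so
$\langle Q,\phi(\cdot/R)\rangle=O(R^{3/2})$ as $R\to\infty$ for every
$\phi\in\mathscr D$. Thus $Q=0$.
\end{proof}

These two lemmas prove Theorem \ref{thmA}(i), because
$H^\alpha\subset L^{6/(3-2\alpha)}$.

\emph{From now on, $5/6\le\alpha\le1$, $f\in L^2$, and $V$ is a weak solution of
\eqref{hybrid}.} Then $G\in L^2$, as $H^\alpha\subset L^4$. Lemma \ref{project}
says that $(\partial_t+\Lambda^{2\alpha})V^t=\PP g^t$ for $t>0$. The $L^2$ norms
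of $V^t$, $G^t$ and $f^t$ are constant multiples of
\[
t^{\frac{5-4\alpha}{4\alpha}},\qquad t^{\frac{7-8\alpha}{4\alpha}},\qquad
t^{\frac{5-8\alpha}{4\alpha}} .
\]
Hence $V^t\to V^0:=0$ in $L^2$ as $t\to0$, and $g^t\in L^1((0,1);H^{-1})$.
Duhamel's formula gives
\begin{equation}\label{duhamel}
V=e^{-(1-t_0)\Lambda^{2\alpha}}V^{t_0}
+\int_{t_0}^1e^{-(1-\tau)\Lambda^{2\alpha}}\PP g^\tau\dd\tau
\qquad(0\le t_0<1).
\end{equation}
For $t_0=0$ this reads
\begin{equation}\label{T}
V=Tf-T\Div G,\qquad\text{where}\quad
Th=\int_0^1e^{-(1-\tau)\Lambda^{2\alpha}}\PP h^\tau\dd\tau .
\end{equation}
On divergences, $T$ is computed with the integrable kernel $K_{1-\tau}$. We
draw one estimate from each of \eqref{duhamel} and \eqref{T}. The first is a
weighted form of the maximal smoothing estimate of \cite{MZ}.

\begin{lemma}\label{smoothing}
Let $X=L^p_a$ with $2\le p\le\infty$ and $a\ge0$. For $j\ge3$,
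\[
\|\Delta_jV\|_X\le Ce^{-c2^{2\alpha j}}\|V\|_X+C2^{-2\alpha j}\|\tD_jf\|_X
+C2^{(1-2\alpha)j}\|\tD_jG\|_X .
\]
\end{lemma}

\begin{proof}
Apply $\Delta_j$ to \eqref{duhamel} with $t_0=2^{-2\alpha}$. For
$t_0\le\tau\le1$ the dilation factor $\tau^{1/(2\alpha)}$ lies in $[\frac12,1]$.
So the maps $h\mapsto h^\tau$ are uniformly bounded on $X$, and
$\Delta_jg^\tau=\Delta_j(\tD_jg)^\tau$. By Lemma \ref{kernel} and Young's
inequality, $\Delta_je^{-\tau\Lambda^{2\alpha}}$ and
$\Delta_je^{-\tau\Lambda^{2\alpha}}\PP$ have norm at most
$Ce^{-c\tau2^{2\alpha j}}$ on $X$. Integrate in $\tau$ and use
$\|\tD_j\Div G\|_X\le C2^j\|\tD_jG\|_X$.
\end{proof}

Call $Y=\dot L^p_a$ \emph{admissible} if either $p=2$ and $0\le a<3/2$, or
$p=\infty$ and $0<a<3$.

\begin{lemma}\label{bounded}
The operator $T\Div$ is bounded on every admissible space $Y$. If $p=2$, so is
$T$.
\end{lemma}

\begin{proof}
Let $H\in Y$ be a tensor field. By \eqref{K}, the boundedness of $M$ on $Y$,
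and scaling,
\[
\|T\Div H\|_Y\le C\|H\|_Y\int_0^1(1-\tau)^{-\frac1{2\alpha}}\,
\tau^{\frac{a+3/p+2-4\alpha}{2\alpha}}\dd\tau .
\]
The integral converges, since $2\alpha>1$ and $a+3/p>0\ge2\alpha-2$. If $p=2$,
then $\PP$ is bounded on $Y$ too, and
$\|Th\|_Y\le C\|h\|_Y\int_0^1\tau^{\frac{a+5/2-4\alpha}{2\alpha}}\dd\tau
\le C\|h\|_Y$.
\end{proof}

\section{High regularity of weak solutions}\label{sec:reg}

\subsection{Regularity in Besov spaces}

\begin{proposition}\label{reg}
Let $X=L^p_a$ with $2\le p\le\infty$ and $a\ge0$, and let $s\ge0$,
$1\le r\le\infty$. If $V\in X$ and $f\in B^s_r(X)$, then
$V,G\in B^{s+2\alpha}_r(X)$. In particular $V\in H^{2\alpha}$, so $V$ is bounded
and tends to zero at infinity.
\end{proposition}

\begin{proof}
Put $d_j=\|\Delta_jV\|_X$, $\mu=s+2\alpha$ and $q=3/(2\alpha-1)$. Since
$\alpha\ge5/6$, we have $V\in H^\alpha\subset L^q$.

\emph{Step 1: the dyadic inequality.} Let $j\ge6$ and $S=S_{j-6}$. A product of
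two functions in the range of $S$ has spectrum in $|\xi|\le2^{j-4}$, so $\tD_j$
annihilates it. With $W=V-SV$ and $W_0=U_0-SU_0$, it follows that
\[
\tD_jG=\tD_j\big[(V+U_0)\otimes W+W\otimes(SV+U_0)
+W_0\otimes SV+SV\otimes W_0\big].
\]
Here $\|W\|_X\le\sum_{k\ge j-5}d_k$, and $\|W_0\|_\infty\le C_N2^{-Nj}$ for every
$N$ by \eqref{U0}. For any splitting $V=V_1+V_2$, \eqref{bern} therefore gives
\begin{equation}\label{product}
\|\tD_jG\|_X\le C\big(2^{(2\alpha-1)j}\|V_1\|_q+\|V_2\|_\infty+1\big)
\sum_{k\ge j-5}d_k+C_N2^{-Nj}.
\end{equation}
By truncating $V$ at a large height, we can make $\|V_1\|_q$ as small as we
like with $V_2$ bounded. Hence Lemma \ref{smoothing} yields
\begin{equation}\label{dyadic}
d_j\le\varepsilon_j\sum_{k\ge j-5}d_k+\eta_j\quad(j\ge6),\qquad
\varepsilon_j\to0,\qquad(2^{\mu j}\eta_j)\in\ell^r .
\end{equation}

\emph{Step 2: absorption.} Suppose that $(2^{\delta j}d_j)\in\ell^r$ for some
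$\delta\in(0,1]$. For $\Theta>1$ let
$w_j=\min(2^{\mu j},\Theta2^{\delta j})$, so that $\|wd\|_{\ell^r}<\infty$.
Since $2^\delta\le w_{j+1}/w_j\le2^\mu$, we have
$w_j\le2^{5\mu}2^{\delta(j-k)}w_k$ for $k\ge j-5$. Multiply \eqref{dyadic} by
$w_j$ and use Young's inequality for sequences. For $J\ge6$ we obtain
\[
\|wd\|_{\ell^r}\le\sum_{j<J}2^{\mu j}d_j
+C\Big(\sup_{j\ge J}\varepsilon_j\Big)\|wd\|_{\ell^r}
+\|(2^{\mu j}\eta_j)\|_{\ell^r},
\]
with $C$ independent of $\Theta$ and $J$. Fix $J$ so large that the middle term
can be absorbed, and let $\Theta\to\infty$. This gives $V\in B^\mu_r(X)$.

\emph{Step 3: conclusion.} For $X=L^2$, $r=2$ and $s=0$, Step 2 applies with
$\delta=\alpha$. Thus $V\in H^{2\alpha}$, and $2\alpha>3/2$ shows that $V$ is
bounded and vanishes at infinity. For general $X$ we now know that $G\in X$, so
Lemma \ref{smoothing} gives $d_j\le C2^{(1-2\alpha)j}$. Hence Step 2 applies
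with $\delta=1/2$. Finally, \eqref{product} with $V_1=0$ shows that
$G\in B^\mu_r(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}{\rm(ii)}, up to and including {\rm(1)}]
Let $X=L^p$ with $2\le p<\infty$, and let $r=p$. Since
$V\in L^2\cap L^\infty\subset X$, Proposition \ref{reg} gives
$V\in B^{s+2\alpha}_r(X)$ and $g=f-\Div G\in B^s_r(X)$. The Riesz transforms are
bounded on $X$ and commute with $\Delta_j$. So Lemma \ref{project} gives
$\nabla P\in B^s_r(X)$, and also $P\in X$ if $F\in X$. In that case
$P\in B^{s+1}_r(X)$ by Bernstein's inequality. The choice $p=2$, $s=0$ proves
the first assertions of (ii). If $p\ge6$, then $\nabla P\in L^2$ gives
$P\in L^6$, hence $\Delta_0P\in L^p$, and no assumption on $F$ is needed.
\end{proof}

\subsection{Regularity in weighted spaces}

\begin{proposition}\label{transfer}
If $Y$ is admissible and $Tf\in Y$, then $V\in Y$.
\end{proposition}

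\begin{proof}
Define the linear operator
\[
AW=-T\Div\big[\mathbf 1_{|x|>R}\big((V+U_0)\otimes W+W\otimes U_0\big)\big].
\]
Both $V$ and $U_0$ vanish at infinity. By Lemma \ref{bounded}, we can fix $R$
so that $A$ has norm at most $1/2$ on both $L^2$ and $Y$. By \eqref{T},
\[
h:=V-AV=Tf-T\Div(\mathbf 1_{|x|\le R}\,G).
\]
The first expression lies in $L^2$. The second lies in $Y$, because $G$ is
bounded. So the series $\sum_{n\ge0}A^nh$ converges in both spaces, and its sum
in $L^2$ is $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}{\rm(ii)(2)}]
Since $f\in\dot L^2_\beta$, Lemma \ref{bounded} and Proposition \ref{transfer}
give $V\in\dot L^2_\beta\cap L^2=L^2_\beta$. The proof of (1) now applies with
$X=L^2_\beta$ and $r=2$.
\end{proof}

\section{The optimal decay estimate}\label{sec:decay}

\subsection{Pointwise estimates for the linear problem}
Decay of a profile at infinity is a statement about small times near the unit
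sphere. We use this point of view, which is that of \cite{JS}.

\begin{proposition}\label{linear}
Let $F$ be a tensor field with $|F(x)|\le C|x|^{2-4\alpha}$, let $f=\Div F$, and
let $|x|\ge2$.
\begin{enumerate}
\item[(a)] If also $|F(y)|\le C|y|^{1-4\alpha}$, then
$|Tf(x)|\le C|x|^{1-4\alpha}$.
\item[(b)] If \eqref{Fdecay} holds, then $|Tf(x)|\le C|x|^{1-4\alpha}\log|x|$.
\item[(c)] If \eqref{Fdecay} holds together with \eqref{holder} or
\eqref{divf}, then $|Tf(x)|\le C|x|^{1-4\alpha}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t=|x|^{-2\alpha}$ and $\omega=x/|x|$. Rescaling the definition of $T$
gives
\begin{equation}\label{mean}
|x|^{4\alpha-1}Tf(x)=\frac1t\int_0^t(K_{t-\tau}*F^\tau)(\omega)\dd\tau .
\end{equation}
The bounds \eqref{Fdecay} and \eqref{divf}, and the seminorm in \eqref{holder},
are unchanged when $F$ is replaced by $F^\tau$. Let $\zeta$ be a translate of a
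fixed cutoff function, equal to $1$ on $B_{1/4}(\omega)$ and supported in
$B_{1/2}(\omega)$. By \eqref{K}, the contribution of $(1-\zeta)F^\tau$ to
\eqref{mean} is at most
\[
C\int_{|y-\omega|>1/4}|y-\omega|^{-4}|y|^{2-4\alpha}\dd y\le C .
\]
It remains to estimate the mean over $0<\tau<t$ of
\[
I=K_{t-\tau}*(\zeta F^\tau)(\omega)=e^{-(t-\tau)\Lambda^{2\alpha}}\PP h(\omega),
\qquad h=\Div(\zeta F^\tau).
\]

(a) Here $|\zeta F^\tau|\le C\tau^{1/(2\alpha)}$. Hence
$|I|\le C(\tau/(t-\tau))^{1/(2\alpha)}$ by \eqref{K}, and the mean of this
function is a constant.

(b) Here $h=\zeta f^\tau+F^\tau\nabla\zeta$ is bounded uniformly in $\tau$ and
$\omega$. By Lemma \ref{kernel},
\[
|I|\le C\int_{|z|<1/2}\big((t-\tau)^{\frac1{2\alpha}}+|z|\big)^{-3}\dd z
\le C\log\frac2{t-\tau},
\]
and the mean is at most $C\log|x|$.

(c) Since $|I|\le\|\PP h\|_\infty$, it suffices to bound $\PP h$ uniformly.
Recall that $h$ is bounded and supported in a ball of radius $1/2$. Under
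\eqref{holder}, $h$ is bounded in $C^\gamma$, and
$\|\PP h\|_\infty\le C\|h\|_{C^\gamma}$ because the singular kernel of $\PP$
has mean zero on spheres. Under \eqref{divf}, the function
\[
\Div h=\zeta\Div f^\tau+\partial_i\zeta\,\partial_jF^\tau_{ij}
+\partial_j\zeta\,\partial_iF^\tau_{ij}+F^\tau_{ij}\,\partial_i\partial_j\zeta
\]
is uniformly bounded. So is $\PP h=h+\nabla(-\Delta)^{-1}\Div h$, because the
kernel of $\nabla(-\Delta)^{-1}$ is $O(|z|^{-2})$.
\end{proof}

\subsection{Decay of weak solutions}

\begin{proof}[Proof of Theorem \ref{thmA}{\rm(ii)(3)}]
Lemma \ref{bounded} gives $|Tf|\le C|x|^{2-4\alpha}$. We use this for $|x|\le2$
and Proposition \ref{linear}(b) for $|x|\ge2$. Since
$4\alpha-2\le2\alpha<4\alpha-1$, they show that $Tf\in\dot L^\infty_{2\alpha}$.
By Proposition \ref{transfer} and the boundedness of $V$, we get
$|V|\le C\jx^{-2\alpha}$. Hence $|G|\le C\jx^{1-4\alpha}$ by \eqref{U0}, and
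Proposition \ref{linear}(a) gives
\[
|V-Tf|=|T\Div G|\le C|x|^{1-4\alpha}\qquad(|x|\ge2).
\]
Both assertions now follow from Proposition \ref{linear}(b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $F=-U_0\otimes U_0$, the bounds \eqref{U0} and the identity \eqref{divdiv}
give
\begin{equation}\label{force}
|F|\le C\jx^{2-4\alpha},\qquad |\nabla^kF|\le C_k\jx^{1-4\alpha}\quad(k\ge1),
\qquad |\Div f|\le C\jx^{-4\alpha}.
\end{equation}
So $f\in L^2$, and \eqref{Fdecay} and \eqref{divf} hold. By what we have just
proved, $V\in X=L^\infty_{4\alpha-1}$. Since $f\in B^s_\infty(X)$ for every $s$,
Proposition \ref{reg} gives $V\in B^s_\infty(X)$ for every $s$. This is
\eqref{optimal}.

By \eqref{force}, $f\in B^s_{p,p}\cap H^s_\beta$ for all $s\ge0$, $p\ge2$ and
$0\le\beta<4\alpha-\frac52$. Also $F\in L^p$ for $p>3/(4\alpha-2)$, and
$F\in L^2_\beta$ for $\beta<4\alpha-\frac72$. The assertions about function
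spaces therefore follow from parts (1) and (2) of Theorem \ref{thmA}(ii).

It remains to check the dependence of $C_k$; sharpness is proved in the next
subsection. Consider all weak solutions for which
$\|\sigma\|_{W^{1,\infty}}+\|V\|_{H^\alpha}$ is below a given bound. Apart from
this bound, our constants depend only on the rate at which $\varepsilon_j\to0$
in \eqref{dyadic} and on the radius $R$ in Proposition \ref{transfer}. Both are
uniform on relatively compact subsets of $H^\alpha$. (For $R$, combine the
uniform $H^{2\alpha}$ bound with the uniform smallness of the tails in $L^2$.)
The solutions under consideration form such a set. Indeed, \eqref{optimal}
allows us to multiply the equation by $V$, and as in \eqref{energy} we get
\[
\|\Lambda^\alpha V\|_2^2+\frac{5-4\alpha}{4\alpha}\|V\|_2^2
=\int(f-V\cdot\nabla U_0)\cdot V\dd x .
\]
Any sequence has a subsequence along which $\sigma_n$ converges uniformly and
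$V_n$ converges weakly in $H^\alpha$. The limit is a weak solution, so it
satisfies the same identity. The right sides converge, by \eqref{U0} and
Rellich's theorem. Hence $V_n$ converges strongly.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
Let $u_0=\kappa|x|^{-2\alpha}(-x_2,x_1,0)$, with $\kappa>0$ so small that Lemma
\ref{exist} applies. Let $V$ be any weak solution and $U=U_0+V$. By
\eqref{optimal}, $U^t\to u_0$ locally uniformly in $\RR^3\setminus\{0\}$ as
$t\to0$.

Suppose that some choice of $P$ lies in $L^p_a$, with $p<\infty$ and
$a+3/p\ge4\alpha-2$. By scaling, $P^t\to0$ in
$L^p_{\rm loc}(\RR^3\setminus\{0\})$. Passing to the limit in
$-\Delta P^t=\Div\Div(U^t\otimes U^t)$ gives
$\partial_iu_{0,j}\,\partial_ju_{0,i}=0$ away from the origin. But on the
$x_3$-axis this function equals $-2\kappa^2|x|^{-4\alpha}$. Thus
$P\notin L^p$ for $p\le3/(4\alpha-2)$, and $P\notin L^2_\beta$ for
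$\beta\ge4\alpha-\frac72$.

Finally, let $\phi\in\mathscr D(\RR^3\setminus\{0\})$ be divergence-free. As
$t\to0$,
\begin{align*}
\frac1t\int V^t\cdot\phi\dd x
&=\frac1t\int_0^t\!\!\int\big(U^\tau\otimes U^\tau:\nabla\phi
-V^\tau\cdot\Lambda^{2\alpha}\phi\big)\dd x\dd\tau\\
&\longrightarrow-\int(u_0\cdot\nabla u_0)\cdot\phi\dd x .
\end{align*}
If $V=o(|x|^{1-4\alpha})$ at infinity, the left side would tend to zero. Then
$u_0\cdot\nabla u_0=-\kappa^2|x|^{-4\alpha}(x_1,x_2,0)$ would be curl-free away
from the origin, which it is not. This completes the proof of Theorem
\ref{thmB}.

\end{document}
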